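\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cly}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\title{The Character Table of the Symmetric Group Has No Sparse Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The character of $S_N$ attached to a $t$-core partition vanishes on every conjugacy class with a cycle of length divisible by $t$. An irreducible character can therefore vanish on all but an exponentially small proportion of the classes. We show that this cannot go much further: every irreducible character of $S_N$ is nonzero on at least $\exp(c\sqrt{N}/\log N)$ conjugacy classes. Since $S_N$ has only $\exp(O(\sqrt N))$ classes, this is optimal up to the factor $\log N$.

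The difficulty is to rule out cancellation in the Murnaghan--Nakayama rule for an arbitrary shape. We do so by deforming the shape into an approximate common eigenvector of the operators that remove rim hooks. The eigenvalues are power sums of random complex numbers, and we prove that no small perturbation can cancel almost all of them.
\end{abstract}

\section{Introduction and statement of results}

Let $\lambda$ and $\mu$ be partitions of $N$, and let $\chi^\lambda(\mu)$ be the value of the irreducible character of $S_N$ indexed by $\lambda$ on the class of cycle type $\mu$. We write $p(N)$ for the number of partitions of $N$ and
\[
\sigma(\lambda)=\#\{\mu\vdash N:\chi^\lambda(\mu)\neq0\}
\]
for the number of nonzero entries in row $\lambda$ of the character table. Equivalently, $\sigma(\lambda)$ is the number of terms in the expansion of the Schur function $s_\lambda$ in power sums.

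The standard source of zeros is the $t$-core partitions, those with no hook length divisible by $t$. If $\lambda$ is a $t$-core and $t$ divides a part of $\mu$, then the sum in the Murnaghan--Nakayama rule is empty, so $\chi^\lambda(\mu)=0$. Granville and Ono \cite{GO} proved that $t$-cores of every size exist for $t\ge4$. Taking $t=4$, for every $N$ there is a row with
\begin{equation}\label{eq:upper}
\sigma(\lambda)\le\#\{\mu\vdash N:\text{no part of $\mu$ is divisible by }4\}=p(N)^{\frac{\sqrt3}{2}+o(1)}.
\end{equation}

Zeros of this kind are now well understood. Tyler \cite{Tyler} found an asymptotic formula for the number of $t$-cores of $N$ that is uniform in $t$ and $N$, and used it to prove Stanton's monotonicity conjecture. Counts of $t$-cores give the lower bounds of Barman and Mahatab \cite{BM} and of Peluse and Soundararajan \cite{PS26} for the number of zeros in the table. The latter paper shows that the usual core criteria account for a proportion $(2+o(1))/\log N$ of all entries. Miller and Scheinerman \cite{MS} conjecture that these are almost all of the zeros.

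Showing that entries are \emph{not} zero is a different matter, because a nonempty Murnaghan--Nakayama sum may cancel. Congruences are of limited help, since almost all entries are divisible by any given prime \cite{PS22}. As noted in \cite{PS26,DHLO}, no nontrivial asymptotic upper bound is available for the proportion of zeros. Coelho and Duffner \cite{CD} showed that every character is nonzero on a class containing a $2$-cycle unless its shape is a $2$-core. Closest to our work, Clifford and Stanley \cite{CS} described the nonzero values of $\chi^\lambda$ on the classes with the fewest possible cycles.

In this paper we ask how sparse a single row can be, and answer the question up to a logarithm in the exponent.

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ such that for every $N\ge2$ and every partition $\lambda$ of $N$,
\[
\sigma(\lambda)\ge\exp\left(c\,\frac{\sqrt N}{\log N}\right).
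\]
In particular, $\sigma(\lambda)=\exp\big(N^{\frac12+o(1)}\big)$ uniformly in $\lambda$.
\end{thm}

We know of no earlier bound of the form $\exp(N^a)$ with $a>0$ that holds for all $\lambda$.

\begin{rmk}
We expect that the factor $\log N$ can be removed, so that $\sigma(\lambda)\ge p(N)^{c}$, matching the shape of \eqref{eq:upper}. We have not proved this. Theorem~\ref{thm:main} also leaves the conjecture of Miller and Scheinerman open.
\end{rmk}

Multiplication by $\chi^\lambda$ is an operator of rank $\sigma(\lambda)$ on class functions. Its matrix in the basis of irreducible characters consists of the Kronecker coefficients $g(\lambda,\alpha,\beta)=\langle\chi^\lambda\chi^\alpha,\chi^\beta\rangle$, so the theorem has the following reformulation.

\begin{cly}
For every $N\ge 2$ and $\lambda\vdash N$, the matrix $\big(g(\lambda,\alpha,\beta)\big)_{\alpha,\beta\vdash N}$ has rank at least $\exp(c\sqrt N/\log N)$.
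\end{cly}

The proof of Theorem~\ref{thm:main} depends on the size of the \emph{Durfee square} of $\lambda$, whose side length is $d(\lambda)=\max\{i:\lambda_i\ge i\}$. When this is large, there are already enough nonzero values among those considered by Clifford and Stanley.

\begin{thm}\label{thm:fat}
Let $d=d(\lambda)$. Then $\chi^\lambda$ is nonzero on at least $2^{\lfloor d/2\rfloor}$ classes with exactly $d$ cycles.
\end{thm}

There are at most $N^d$ classes with $d$ cycles, so for small $d$ we must use classes with far more cycles than $d$. This is the main case. Call a sequence $\tau=(t_1,\dots,t_k)$ of positive integers \emph{admissible for $\lambda$} if there is a partition $\mu$ with $\chi^\lambda(\mu)\ne0$ whose parts include $t_1,\dots,t_k$, counted with multiplicity.

\begin{thm}\label{thm:thin}
There are absolute constants $\eps,c_1>0$ with the following property. Let $\lambda$ be a partition of $N\ge2$, and let $k$ and $T$ be positive integers with
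\[
d(\lambda)\le k\le\eps T\quad\text{and}\quad kT\le c_1\frac{N}{(\log N)^2}.
\]
Then at least $(\eps T)^k$ sequences in $\{T+1,\dots,2T\}^k$ are admissible for $\lambda$.
\end{thm}

Irreducibility is essential here. The virtual character $\sum_b(-1)^b\chi^{(N-b,1^b)}$ involves only shapes with $d(\lambda)=1$, and it is supported on the single class of $N$-cycles.

We explain the idea behind Theorem~\ref{thm:thin} in \S\ref{sec:sketch}. Its analytic input, a stable lower bound for random power sums, is established in \S\ref{sec:power}. In \S\ref{sec:lemmas} we prove Theorem~\ref{thm:fat} and a lemma on extending admissible sequences. Theorem~\ref{thm:thin} is proved in \S\ref{sec:thin}, and Theorem~\ref{thm:main} is deduced in \S\ref{sec:main}.

\section*{Notation}

We fix the constants
\[
\eps=10^{-12},\qquad\delta=\frac{\eps^2}{64},\qquad c_1=\frac{\delta^2}{20},
\]
which we have not tried to optimize. We write $e(\theta)=e^{2\pi i\theta}$ and $I=\{T+1,\dots,2T\}$. For a complex measure $\nu$ on $\R/\Z$, its total variation is $\|\nu\|$, and $\hat\nu(t)=\int e(t\theta)\,d\nu(\theta)$.

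For symmetric functions we follow \cite[Chapter I]{Mac}. Thus $p_t$, $h_t$ and $s_\lambda$ are the power sum, complete and Schur functions, and $p_\tau=p_{t_1}\cdots p_{t_k}$. The Schur functions are orthonormal, and $\langle s_\lambda,p_\mu\rangle=\chi^\lambda(\mu)$. We write $p_\tau^\perp$ for the adjoint of multiplication by $p_\tau$. Since $\langle p_\tau^\perp s_\lambda,p_\rho\rangle=\chi^\lambda(\tau\cup\rho)$,
\begin{equation}\label{eq:admissible}
\tau\text{ is admissible for }\lambda\iff p_\tau^\perp s_\lambda\ne0.
\end{equation}

\section{Sketch of the proof of Theorem \ref{thm:thin}}\label{sec:sketch}

Suppose for simplicity that $\lambda$ has $r$ rows, all of length comparable to $N/r$, and that $r$ is much smaller than $T$. Record $\lambda$ by $r$ beads at the positions $x_i=\lambda_i+r-i$. Removing a rim hook of length $t$ moves one bead down by $t$. With its sign, this is the operator $A_t$ induced on the $r$th exterior power of $\ell^2(\Z_{\ge0})$ by the $t$th power of the backward shift $S$. We want many products $A_{t_1}\cdots A_{t_k}$ that do not annihilate the bead configuration of $\lambda$.

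For $|\zeta|<1$, the sequence $(1,\zeta,\zeta^2,\dots)$ is an eigenvector of $S$. The wedge product of $r$ such sequences is an eigenvector of every $A_t$, with eigenvalue
\begin{equation}\label{eq:eigen}
\zeta_1^t+\dots+\zeta_r^t.
\end{equation}
If we started from this vector, there would be no cancellation to worry about.

We cannot start there, but we may apply any power series in $S$ to all of the beads, because this commutes with every $A_t$. Take $|\zeta_i|=e^{-1/T}$, and use a power series with poles at the $\zeta_i$. It sends a bead at $x$ to a combination of the eigenvectors of size about $e^{x/T}$, plus a remainder of polynomial size. Up to a relative error $\exp(-cN/T)$, the resulting vector lies in the space $\cM$ in which all but a small proportion of the beads occupy the span of the eigenvectors. This space is preserved by every $A_t$.

The few remaining beads are arbitrary. Their effect is to perturb \eqref{eq:eigen} by the Fourier coefficients of a measure whose total variation is a small multiple of $r$. Such a perturbation can be much larger than \eqref{eq:eigen}, which typically has size $\sqrt r$. Nevertheless, if the arguments of the $\zeta_i$ are random, then no such measure cancels \eqref{eq:eigen} for almost all $t\in I$. The reason is that there are too few essentially different measures. Some genericity is necessary, since for equally spaced $\zeta_i$ the sum \eqref{eq:eigen} vanishes unless $r\mid t$.

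It follows that every $w\in\cM$ satisfies $\|A_tw\|\ge\eps\|w\|$ for at least $\eps T$ values of $t$, and we can iterate. Each step multiplies the error by at most $r$, so we can take about $N/(T\log N)$ steps. A general shape has rows of many different orders of magnitude, and selecting one of them costs a second factor of $\log N$.

\section{A stable lower bound for random power sums}\label{sec:power}

The aim of this section is the following proposition. The measure $\nu$ in it may depend on the random points.

\begin{prop}\label{prop:power}
Let $1\le n\le\eps T$. Choose $\theta_1,\dots,\theta_n\in\R/\Z$ independently and uniformly, and put $\zeta_j=e^{-1/T}e(\theta_j)$. With probability at least $\frac34$, the following holds. For every complex measure $\nu$ with $\|\nu\|\le\eps n$, there are at least $\eps T$ integers $t\in I$ such that
\[
\big|\zeta_1^t+\dots+\zeta_n^t+\hat\nu(t)\big|\ge\eps.
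\]
\end{prop}

In this section, functions on $I$ carry the inner product $\langle f,g\rangle=\frac1T\sum_{t\in I}f(t)\overline{g(t)}$, and $u_\theta$ denotes the unit vector $t\mapsto e(t\theta)$. We first approximate all of the possible perturbations by a small finite set, using Maurey's sampling argument \cite{Pisier}.

\begin{lma}\label{lma:net}
Let $1\le n\le \eps T$. There is a set $\cN$ of at most $(600T/n)^{n/8}$ functions on $I$ such that, whenever $\|\nu\|\le\eps n$, the function $f_\nu(t)=e^{t/T}\hat\nu(t)$ is within distance $164\eps\sqrt n$ of a member of $\cN$.
\end{lma}

\begin{proof}
If $n<8$, then $\|f_\nu\|\le e^2\eps n\le20\eps\sqrt n$, and we take $\cN=\{0\}$. Suppose $n\ge8$, and let
\[
V(\theta)=\frac1T\Bigg(\sum_{a=1}^{2T}e^{a/T}e(a\theta)\Bigg)\Bigg(\sum_{b=0}^{T-1}e^{b/T}e(b\theta)\Bigg).
\]
The frequencies of $V$ lie in $[1,3T-1]$, and its coefficient at $t\in I$ is $e^{t/T}$. Writing $\Gamma=\frac1{3T}\Z/\Z$, we therefore have
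\[
e^{t/T}e(t\theta)=\frac1{3T}\sum_{\phi\in\Gamma}V(\theta-\phi)e(t\phi)\qquad(t\in I).
\]
By Cauchy--Schwarz and Parseval's identity on $\Gamma$,
\[
\frac1{3T}\sum_{\phi\in\Gamma}|V(\theta-\phi)|\le\frac1T\sqrt{2Te^4}\sqrt{Te^2}=\sqrt2\,e^3.
\]
Integrating against $\nu$ gives $f_\nu=\sum_{\phi\in\Gamma}c_\phi u_\phi$, where
\[
\sum_{\phi\in\Gamma}\big(|\operatorname{Re}c_\phi|+|\operatorname{Im}c_\phi|\big)\le2e^3\eps n\le R:=41\eps n.
\]
Hence $f_\nu$ is a convex combination of the $12T$ vectors $\pm Ru_\phi$, $\pm iRu_\phi$.

Let $L=\lfloor n/8\rfloor\ge n/16$. Draw $L$ of these vectors independently, using the weights of the convex combination as probabilities. Their average has mean $f_\nu$, and its expected squared distance from $f_\nu$ is at most $R^2/L$. Some such average is therefore within $R/\sqrt L\le164\eps\sqrt n$ of $f_\nu$. Let $\cN$ be the set of all averages of $L$ of the $12T$ vectors, with repetition allowed. Then
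\[
|\cN|\le\binom{12T+L}{L}\le\left(\frac{13eT}{L}\right)^L\le\left(\frac{600T}{n}\right)^{n/8}.\qedhere
\]
\end{proof}

We also use the large sieve inequality \cite{MV}. In our normalization, it says that if the points $\phi_j\in\R/\Z$ are at mutual distance at least $1/T$, then every function $f$ on $I$ satisfies
\begin{equation}\label{eq:sieve}
\sum_j|\langle f,u_{\phi_j}\rangle|^2\le2\|f\|^2.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:power}]
Let $P=u_{\theta_1}+\dots+u_{\theta_n}$. Let $\kappa:\C\to\C$ send each point to the nearest point of the disc $|z|\le200\sqrt n$. This map is $1$-Lipschitz. Consider the following three events.
\begin{enumerate}
\item[(a)] $\frac1T\sum_{t\in I}|P(t)|^4\le32n^2$.
\item[(b)] At least $3n/4$ indices $j$ are \emph{good}, meaning that $|\langle P,u_{\theta_j}\rangle-1|\le\frac14$ and that $\theta_j$ is at distance at least $1/T$ from all of the other points.
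\item[(c)] For every $g\in\cN$, fewer than $n/2$ indices $j$ satisfy $|\langle\kappa\circ g,u_{\theta_j}\rangle|\ge\frac12$.
\end{enumerate}

Since $\mathbb E|P(t)|^4\le2n^2$, event (a) fails with probability at most $\frac1{16}$.

Given $\theta_j$, the quantity $\langle P,u_{\theta_j}\rangle-1$ is a sum of $n-1$ independent terms of mean $0$ and variance $1/T$. The index $j$ therefore fails to be good with probability at most $16n/T+2n/T\le18\eps$. By Markov's inequality, (b) fails with probability at most $72\eps<\frac1{16}$.

For fixed $g$, Parseval's identity gives
\[
\int_0^1|\langle\kappa\circ g,u_\theta\rangle|^2\,d\theta=\frac{\|\kappa\circ g\|^2}{T}\le\frac{200^2n}{T}.
\]
The set of $\theta$ with $|\langle\kappa\circ g,u_\theta\rangle|\ge\frac12$ thus has measure at most $400^2n/T<1$. By a union bound, (c) fails with probability at most
\[
\left(\frac{600T}{n}\right)^{n/8}2^n\left(\frac{400^2n}{T}\right)^{n/2}\le\big(1800\,\eps^{3/8}\big)^n<\frac18.
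\]

So all three events hold with probability at least $\frac34$. Assume that they do, and suppose that some $\nu$ violates the conclusion of the proposition. Multiplying by $e^{t/T}\le8$, we find that $|P(t)+f_\nu(t)|<8\eps$ for all but at most $\eps T$ values of $t\in I$. Hence
\[
\|\kappa\circ P-\kappa\circ(-f_\nu)\|\le(8\eps+400\sqrt\eps)\sqrt n.
\]
By (a),
\[
\|P-\kappa\circ P\|^2\le\frac1T\sum_{t\in I}\frac{|P(t)|^4}{200^2n}\le(0.03)^2n.
\]
Lemma~\ref{lma:net} provides $g\in\cN$ with $\|g+f_\nu\|\le164\eps\sqrt n$. Together, these estimates give
\[
\|P-\kappa\circ g\|\le\big(0.03+172\eps+400\sqrt\eps\big)\sqrt n\le\frac{\sqrt n}{16}.
\]
By \eqref{eq:sieve}, at most $n/8$ good indices satisfy $|\langle P-\kappa\circ g,u_{\theta_j}\rangle|>\frac14$. Every other good index satisfies $|\langle\kappa\circ g,u_{\theta_j}\rangle|\ge\frac12$. By (b) there are at least $5n/8$ of these, which contradicts (c).
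\end{proof}

\section{Technical lemmas}\label{sec:lemmas}

\subsection{Classes with the fewest cycles}

\begin{proof}[Proof of Theorem \ref{thm:fat}]
Let $a_1>\dots>a_d\ge0$ and $b_1>\dots>b_d\ge0$ be the Frobenius coordinates of $\lambda$, and put $X_h=p_{h+1}/(h+1)$. Giambelli's formula states that $s_\lambda=\det\big(s_{(a_i|b_j)}\big)$. The hook Schur function $s_{(a|b)}$ is $(-1)^bX_{a+b}$ plus a combination of products of two or more power sums. The terms of $s_\lambda$ with exactly $d$ factors therefore add up to
\begin{equation}\label{eq:bottom}
\pm\det\big(X_{a_i+b_j}\big)_{1\le i,j\le d}.
\end{equation}
This is the bottom Schur function of \cite{CS}. We must show that it contains at least $2^{\lfloor d/2\rfloor}$ monomials.

Write $y_+=\max(y,0)$, and give $X_h$ the weight
\[
\sum_{1\le l\le d/2}(h-a_{2l}-b_{2l}+1)_+.
\]
For nonzero reals $y$ and $y'$ we have $(y+y')_+\le y_++y'_+$, with equality exactly when they have the same sign. Apply this to $y=a_i-a_{2l}+\frac12$ and $y'=b_{\pi(i)}-b_{2l}+\frac12$, and sum over $i$ and $l$. It follows that $\prod_iX_{a_i+b_{\pi(i)}}$ has maximal weight exactly when the permutation $\pi$ preserves every set $\{1,\dots,2l\}$. Up to sign, the part of \eqref{eq:bottom} of maximal weight is thus
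\[
\prod_{1\le l\le d/2}\big(X_{a_{2l-1}+b_{2l-1}}X_{a_{2l}+b_{2l}}-X_{a_{2l-1}+b_{2l}}X_{a_{2l}+b_{2l-1}}\big),
\]
multiplied by $X_{a_d+b_d}$ if $d$ is odd. Each factor has two distinct monomials. The indices in the $l$th factor lie in $[a_{2l}+b_{2l},\,a_{2l-1}+b_{2l-1}]$, and these intervals are disjoint. The product therefore has exactly $2^{\lfloor d/2\rfloor}$ monomials.
\end{proof}

\subsection{Extending an admissible sequence}

One class may contain many admissible sequences. To pass from sequences to classes efficiently, we show that a sequence can always be extended using few additional long cycles.

We need the following theorem of Berele and Regev \cite{BR}. The kernel of the homomorphism defined on symmetric functions by
\begin{equation}\label{eq:super}
p_t\longmapsto z_1^t+\dots+z_d^t-z_{d+1}^t-\dots-z_{2d}^t\qquad(t\ge1)
\end{equation}
is spanned by the Schur functions $s_\beta$ with $d(\beta)>d$.

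\begin{lma}\label{lma:extend}
Let $d=d(\lambda)$, and let $\tau$ be admissible for $\lambda$. There is a partition $\rho$ with at most $2d$ parts larger than $2d$ such that $\chi^\lambda(\tau\cup\rho)\ne0$.
\end{lma}

\begin{proof}
Among the partitions $\rho$ with $\chi^\lambda(\tau\cup\rho)\ne0$, choose one maximizing $\sum_i\rho_i^2$. Suppose that it has parts $q_0\le\dots\le q_{2d}$ that all exceed $2d$, and let $\eta$ consist of its other parts. Consider
\[
D=\det\big(p_{q_i+i-j}\big)_{0\le i,j\le2d},
\]
in which every index is positive. Under \eqref{eq:super}, the $(i,j)$ entry becomes $\sum_{l=1}^{2d}\pm z_l^{q_i+i}z_l^{-j}$, so the matrix has rank at most $2d$. Hence $Dp_\tau p_\eta$ lies in the kernel of \eqref{eq:super}, and is orthogonal to $s_\lambda$. That is,
\begin{equation}\label{eq:relation}
\sum_\pi\operatorname{sgn}(\pi)\,\chi^\lambda\Big(\tau\cup\eta\cup\big(q_i+i-\pi(i)\big)_{0\le i\le2d}\Big)=0.
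\end{equation}
If $\pi$ is not the identity, the rearrangement inequality gives
\[
\sum_i\big(q_i+i-\pi(i)\big)^2-\sum_iq_i^2=2\sum_iq_i\big(i-\pi(i)\big)+\sum_i\big(i-\pi(i)\big)^2>0.
\]
By the choice of $\rho$, the corresponding term of \eqref{eq:relation} vanishes. What remains is $\chi^\lambda(\tau\cup\rho)=0$, a contradiction.
\end{proof}

\section{Partitions with a small Durfee square}\label{sec:thin}

Throughout this section, $\lambda$, $k$ and $T$ are as in Theorem~\ref{thm:thin}, and $d=d(\lambda)$. The hypotheses imply $10^{12}\le T\le N$ and $d^2\le N/4$.

\subsection{Choosing the rows}

The first $d$ rows and the first $d$ columns cover the diagram of $\lambda$. Conjugating $\lambda$ changes its character values only by signs, so we may assume $\lambda_1+\dots+\lambda_d\ge N/2$.

\begin{lma}\label{lma:rows}
There is an integer $1\le r\le d$ such that, with $m=\lfloor\delta r\rfloor$ and $n=r-m$,
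\[
r(\lambda_n-\lambda_{r+1})\ge\frac{\delta N}{4\log N}.
\]
\end{lma}

\begin{proof}
Since $\lambda_{d+1}\le d$,
\[
\sum_{i=1}^di(\lambda_i-\lambda_{i+1})=\lambda_1+\dots+\lambda_d-d\lambda_{d+1}\ge\frac N4.
\]
Working downward from $d$, split $\{1,\dots,d\}$ into intervals of the form $[r-\lfloor\delta r\rfloor,r]$. Each right endpoint is less than $1-\delta$ times the previous one, so there are at most $1+\delta^{-1}\log d\le\delta^{-1}\log N$ intervals. One of them contributes at least $\delta N/(4\log N)$ to the sum. The contribution of $[n,r]$ is at most $r(\lambda_n-\lambda_{r+1})$.
\end{proof}

Fix these values of $r$, $m$ and $n$, and note that $r/2\le n\le r\le k\le\eps T$. Let $\alpha$ be the partition with parts $\alpha_i=\lambda_i-\lambda_{r+1}$ for $1\le i\le r$, and put $x_i=\alpha_i+r-i$.

\subsection{Rim hooks and the shift operator}

Let $\cH=\ell^2(\Z_{\ge0})$, with orthonormal basis $v_0,v_1,\dots$. The backward shift is defined by $Sv_y=v_{y-1}$ for $y\ge1$ and $Sv_0=0$. Let $\bigwedge^r\cH$ be the space of finite sums of wedge products of $r$ vectors of $\cH$. It carries the usual inner product, for which $\|f_1\wedge\dots\wedge f_r\|\le\prod_i\|f_i\|$ and the vectors
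\[
v_\beta=v_{\beta_1+r-1}\wedge v_{\beta_2+r-2}\wedge\dots\wedge v_{\beta_r}
\]
are orthonormal as $\beta$ runs over partitions with at most $r$ parts. A bounded operator $X$ on $\cH$ induces the operator
\[
X^{[r]}(f_1\wedge\dots\wedge f_r)=\sum_{i=1}^rf_1\wedge\dots\wedge Xf_i\wedge\dots\wedge f_r,
\]
whose norm is at most $r\|X\|$. Set $A_t=(S^t)^{[r]}$ and $A_\tau=A_{t_k}\cdots A_{t_1}$.

\begin{lma}\label{lma:MN}
If $A_\tau v_\alpha\ne0$, then $\tau$ is admissible for $\lambda$.
\end{lma}

\begin{proof}
Lowering one index of $v_\beta$ by $t$ to an unoccupied position removes a rim hook of length $t$ from $\beta$, and reordering the factors produces the sign of that rim hook \cite[\S2.7]{JK}. By the Murnaghan--Nakayama rule, the coefficient of $v_\beta$ in $A_\tau v_\alpha$ is therefore $\langle s_{\alpha/\beta},p_\tau\rangle$. The skew diagram $\alpha/\beta$ is a translate of $\lambda/\tilde\beta$, where
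\[
\tilde\beta=(\beta_1+\lambda_{r+1},\dots,\beta_r+\lambda_{r+1},\lambda_{r+1},\lambda_{r+2},\dots).
\]
So this coefficient equals $\langle p_\tau^\perp s_\lambda,s_{\tilde\beta}\rangle$, and the lemma follows from \eqref{eq:admissible}.
\end{proof}

\subsection{An invariant subspace}

Let $\zeta_1,\dots,\zeta_n$ be distinct complex numbers of modulus $e^{-1/T}$. The vectors $\xi_j=\sum_{y\ge0}\zeta_j^yv_y$ satisfy
\[
S\xi_j=\zeta_j\xi_j\quad\text{and}\quad\|\xi_j\|^2=\frac1{1-e^{-2/T}}\le T.
\]
Let $\cE\subset\cH$ be their span, which has dimension $n$. Let $\cM\subset\bigwedge^r\cH$ be the span of the wedge products having at least $n-m$ factors in $\cE$. Since $S\cE\subset\cE$, we have $A_t\cM\subset\cM$ for every $t$.

\begin{lma}\label{lma:step}
Suppose that $\zeta_1,\dots,\zeta_n$ satisfy the conclusion of Proposition~\ref{prop:power}. For every $w\in\cM$, there are at least $\eps T$ integers $t\in I$ with $\|A_tw\|\ge\eps\|w\|$.
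\end{lma}

\begin{proof}
We may assume $\|w\|=1$. Let $\gamma$ be the one-particle density matrix of $w$. This is the self-adjoint operator of finite rank on $\cH$ such that
\[
\langle X^{[r]}w,w\rangle=\Tr(\gamma X)
\]
for all bounded $X$. Taking $X=1$ gives $\Tr\gamma=r$. If $X$ is an orthogonal projection of rank one, then $X^{[r]}$ is an orthogonal projection, which shows that $0\le\gamma\le1$.

Let $\Pi$ be the orthogonal projection onto $\cE$, and let $\Pi'=1-\Pi$. The operator $\Pi^{[r]}$ acts by the scalar $a$ on wedge products with $a$ factors in $\cE$ and $r-a$ factors in $\cE^\perp$. As $w\in\cM$, only the values $a\ge n-m$ occur in $w$, so $\Tr(\gamma\Pi)\ge n-m$.

The positive semidefinite operators $\Pi-\Pi\gamma\Pi$ and $\Pi'\gamma\Pi'$ therefore have traces at most $m$ and $2m$, respectively. Writing $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, we also have
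\[
\|\Pi\gamma\Pi'\|_1\le\|\Pi\gamma^{1/2}\|_2\,\|\gamma^{1/2}\Pi'\|_2\le\sqrt{2mn}.
\]
Since $m\le2\delta n$, it follows that
\begin{equation}\label{eq:trace}
\|\gamma-\Pi\|_1\le3m+2\sqrt{2mn}\le\big(6\delta+4\sqrt\delta\big)n\le\eps n.
\end{equation}

For a unit vector $f=\sum_yf(y)v_y$ and $t\ge0$,
\[
\langle S^tf,f\rangle=\int_0^1\Big|\sum_yf(y)e(-y\theta)\Big|^2e(t\theta)\,d\theta
\]
is the $t$th Fourier coefficient of a probability measure. Diagonalizing $\gamma-\Pi$ and using \eqref{eq:trace}, we obtain a measure $\nu$ with $\|\nu\|\le\eps n$ and $\Tr\big((\gamma-\Pi)S^t\big)=\hat\nu(t)$. On the other hand, $\Tr(\Pi S^t)$ is the trace of $S^t$ on the invariant subspace $\cE$. Thus
\[
\langle A_tw,w\rangle=\Tr(\gamma S^t)=\zeta_1^t+\dots+\zeta_n^t+\hat\nu(t).
\]
By hypothesis, this has modulus at least $\eps$ for at least $\eps T$ values of $t\in I$, and $\|A_tw\|\ge|\langle A_tw,w\rangle|$.
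\end{proof}

\subsection{Moving the partition close to the subspace}

Given $\omega_1,\dots,\omega_n$ on the unit circle, let
\[
b_l=\sum_{j=1}^n\omega_j\zeta_j^{-l}\quad(l\ge0),\qquad b_l=0\quad(l<0),\qquad B=\sum_{l\ge0}b_lS^l.
\]
The operator $B$ is well defined on finitely supported sequences, and commutes with $S$ there. Put
\[
w=Bv_{x_1}\wedge\dots\wedge Bv_{x_r}.
\]
Then $A_\tau w$ is the image of $A_\tau v_\alpha$ under the $r$th exterior power of $B$. By Lemma~\ref{lma:MN},
\begin{equation}\label{eq:certificate}
A_\tau w\ne0\implies\tau\text{ is admissible for }\lambda.
\end{equation}

\begin{lma}\label{lma:close}
The $\zeta_j$ and $\omega_j$ can be chosen so that the $\zeta_j$ are distinct and satisfy the conclusion of Proposition~\ref{prop:power}, and so that $w=w'+w''$ with $w\ne0$, $w'\in\cM$ and
\[
\|w''\|\le N^{-k-1}\|w\|.
\]
\end{lma}

\begin{proof}
Let $E=\alpha_1+\dots+\alpha_n$. We begin with a lower bound for $\|w\|$. Take $\beta=(\alpha_{n+1},\dots,\alpha_r)$, padded with zeros to length $r$. The coefficient of $v_\beta$ in $w$ is
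\[
Q=\det\big(b_{\alpha_i-\beta_j-i+j}\big)_{1\le i,j\le r}.
\]
This is a polynomial with integer coefficients in the variables $\omega_j$ and $z_j=\zeta_j^{-1}$. It is homogeneous of degree $|\alpha|-|\beta|=E$ in the $z_j$.

The polynomial $Q$ is not identically zero. Indeed, for distinct nonzero $z_j$, partial fractions give complex numbers $\omega_j$ with $\sum_j\omega_jz_j^l=h_l(z_1,\dots,z_n)$ for all $l\ge0$. For these values, the Jacobi--Trudi identity gives $Q=s_{\alpha/\beta}(z_1,\dots,z_n)$. This is a nonzero polynomial because every column of $\alpha/\beta$ has at most $n$ boxes.

By Jensen's formula, applied one variable at a time, the mean of $\log|Q|$ over the unit torus is nonnegative, as it is for any nonzero integer polynomial \cite{Mahler}. On that torus we also have $|Q|\le r!\,n^r\le N^r$. Markov's inequality applied to $r\log N-\log|Q|$ now shows that $|Q|\ge N^{-r}$ on at least half of the torus.

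Choose the $\omega_j$ and the arguments of the $\zeta_j$ independently and uniformly. By homogeneity, with probability at least $\frac12$,
\begin{equation}\label{eq:lower}
\|w\|\ge N^{-r}e^{E/T}.
\end{equation}
The conclusion of Proposition~\ref{prop:power} holds with probability at least $\frac34$, and the $\zeta_j$ are almost surely distinct. Fix a choice with all three properties.

For each $x\ge0$ we have $Bv_x=\sum_{y\le x}b_{x-y}v_y=U_x-R_x$, where
\[
U_x=\sum_{j=1}^n\omega_j\zeta_j^{-x}\xi_j\in\cE\quad\text{and}\quad R_x=\sum_{j=1}^n\omega_j\sum_{y>x}\zeta_j^{y-x}v_y.
\]
Since $n\sqrt T\le N$, these satisfy $\|U_x\|\le Ne^{x/T}$ and $\|R_x\|\le N$. Expand $w$ into $2^r$ terms accordingly. Let $w'\in\cM$ be the sum of the terms with at least $n-m$ factors of the form $U_{x_i}$, and let $w''$ be the sum of the others.

In a term of $w''$, the $x_i$ belonging to factors $U_{x_i}$ add up to at most
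\[
x_1+\dots+x_{n-m-1}\le E+r^2-(m+1)\alpha_n\le E+rT-\delta r\alpha_n.
\]
Combining this with \eqref{eq:lower},
\[
\|w''\|\le(2eN)^r\,e^{(E-\delta r\alpha_n)/T}\le N^{3r}e^{-\delta r\alpha_n/T}\|w\|.
\]
Finally, Lemma~\ref{lma:rows} and the hypothesis $kT\le c_1N/(\log N)^2$ give
\[
\frac{\delta r\alpha_n}{T}\ge\frac{\delta^2N}{4T\log N}\ge5k\log N\ge(3r+k+1)\log N.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:thin}}

Let $w=w'+w''$ be as in Lemma~\ref{lma:close}, so that $\|w'\|\ge\frac12\|w\|>0$. Apply Lemma~\ref{lma:step} to $w'$ to choose $t_1$, then to $A_{t_1}w'\in\cM$ to choose $t_2$, and so on. There are at least $\eps T$ choices at each step. We obtain at least $(\eps T)^k$ sequences $\tau\in I^k$ with
\[
\|A_\tau w'\|\ge\eps^k\|w'\|\ge\frac{\eps^k}{2}\|w\|.
\]
On the other hand, $\|A_t\|\le r\le\eps N$ for every $t$, so
\[
\|A_\tau w''\|\le(\eps N)^kN^{-k-1}\|w\|=\frac{\eps^k}{N}\|w\|.
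\]
Hence $A_\tau w\ne0$, and each of these sequences is admissible by \eqref{eq:certificate}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For $N\ge2$ we always have $\sigma(\lambda)\ge2$. Otherwise $\chi^\lambda$ would be supported on the identity, which would force $\chi^\lambda(1^N)^2=N!$ and leave no room for a second irreducible character. By decreasing $c$, we may therefore assume that $N$ is large. Let
\[
k=\left\lfloor\sqrt{\frac{\eps c_1}{7}}\,\frac{\sqrt N}{\log N}\right\rfloor\ge1\quad\text{and}\quad T=\left\lceil\frac{6k}{\eps}\right\rceil.
\]
It suffices to show that $\sigma(\lambda)\ge2^{k/2}$.

If $d(\lambda)>k$, this follows from Theorem~\ref{thm:fat}.

Suppose that $d(\lambda)\le k$. We have $k\le\eps T$ and $kT\le7k^2/\eps\le c_1N/(\log N)^2$, so Theorem~\ref{thm:thin} gives at least $(\eps T)^k\ge(6k)^k$ admissible sequences in $I^k$. Every element of $I$ exceeds $2d(\lambda)$. By Lemma~\ref{lma:extend}, each of these sequences is thus contained in a partition $\mu$ with $\chi^\lambda(\mu)\ne0$ that has at most $k+2d(\lambda)\le3k$ parts in $I$. Such a partition contains at most $(3k)^k$ sequences from $I^k$. Therefore
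\[
\sigma(\lambda)\ge\frac{(6k)^k}{(3k)^k}=2^k,
\]
which completes the proof. \qed

\end{document}
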